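\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\cS}{\mathcal S}
\newcommand{\Rin}{R_{\rm in}}
\newcommand{\Rout}{R_{\rm out}}

\title{Vacuum decay with gravity and black holes\\ in the Lorentzian path integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We evaluate the Lorentzian path integral for a spherical thin-wall bubble with its full gravitational backreaction, allowing for a seed black hole and a remnant. With a suitable normalization of the lapse, the Hamiltonian of the wall is a bounded operator and the path integral is well defined on the real contour. We prove matching upper and lower bounds on its semiclassical exponent for a bubble of any radius, without assuming which saddle contributes. The result is a single non-negative integral over the area of the wall, which contains the Coleman--De Luccia exponent and the Bekenstein--Hawking entropy terms of seeded decay. We also prove that, in a decay to a lower vacuum, the exponent increases with the remnant mass whenever the wall has a barrier to cross. This establishes with full backreaction the dominance of the static or remnant-free bubble, which had been found numerically.
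\end{abstract}

\section{Introduction}

A metastable vacuum decays by nucleating bubbles of a new phase \cite{Coleman}. When gravity is included, the rate is usually computed from the Euclidean instantons of Coleman and De Luccia \cite{CDL}, and the same method predicts that a black hole can act as a seed for the decay \cite{Hiscock,GMW,BGM}. These predictions are used in the study of the string landscape and of the stability of the Higgs vacuum. Their basis is weaker than in flat space, because the Euclidean gravitational action has no lower bound. Around a black hole the instantons also have conical singularities, and the Bekenstein--Hawking entropy in the exponent depends on how these are treated.

The Lorentzian path integral offers an independent test. Following its use in quantum cosmology \cite{FLT}, Hayashi, Kamada, Oshita and Yokoyama \cite{HKOY} applied it to a thin wall in a fixed de Sitter background. They evaluated the integral at fixed lapse by a saddle point and deformed the lapse contour by Picard--Lefschetz theory. This gave the Euclidean exponent for the critical bubble, as well as exponents for smaller and larger bubbles. They left gravitational backreaction and black-hole seeds as open problems.

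Self-gravitating walls have been studied in real time by the WKB method \cite{FMP,Bachlechner,deAlwis}, in which the branch of the complex momentum is an input. The closest work is that of Coudarchet, Freivogel, Hassfeld and Hebecker \cite{CFHH}. They recovered the Coleman--De Luccia exponent in this way for a wall between two de Sitter spaces, including heavy walls and up-tunneling. For black-hole seeds, Ref.~\cite{GMW} found that the WKB exponent between two turning points differs from the instanton action by an entropy term. A recent computation of bubble emission from a black hole \cite{GellerTelem} neglects backreaction.

In this paper, we define the Lorentzian path integral of a spherical self-gravitating wall between two Schwarzschild--(anti-)de Sitter regions, and we determine its exponent rigorously. A bubble of radius $R_1$ appears with probability $e^{-B(R_1)}$, where
\begin{equation}
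B(R_1)=\frac2G\int_0^{R_1}\theta(R)\,R\,dR
\end{equation}
and $\theta\in[0,\pi]$ is the explicit angle \eqref{theta}. The main step is to write the gravitational constraint as a quadratic polynomial in a bounded function of the momentum. The lapse integral is then the inverse of a bounded operator, which can be estimated directly. The formula reduces to the results of Ref.~\cite{HKOY} when backreaction is removed, and it agrees with the Euclidean exponents of Refs.~\cite{CDL,GMW,BGM} where those apply. We then use it to find the dominant remnant mass, for any cosmological constants that allow a downward decay and with no expansion in the backreaction.

Sec.~\ref{sec:E} collects the classical equations and the Euclidean results. In Sec.~\ref{sec:L} we construct and evaluate the Lorentzian path integral, and Sec.~\ref{sec:C} discusses the scope of the results. The two proofs that need longer estimates are given in the appendices. We set $\hbar=1$.

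\section{Self-gravitating bubbles in the Euclidean path integral}
\label{sec:E}

In this section, we review the motion of a self-gravitating wall and the Euclidean exponents with which our result will be compared. A wall of tension $\sigma>0$ separates the parent vacuum $(+)$ from the new vacuum $(-)$. The metrics on the two sides are
\begin{equation}
-f_\pm dt_\pm^2+\frac{dR^2}{f_\pm}+R^2d\Omega^2,\qquad
f_\pm=1-\frac{2GM_\pm}{R}-h_\pm R^2 .
\end{equation}
Here $M_+\ge0$ is the seed mass, $M_-\ge0$ is the remnant mass, and $h_\pm=8\pi GV_\pm/3$ may have either sign. The static regions are $r_{b\pm}<R<r_{c\pm}$, with $r_{b\pm}=0$ if $M_\pm=0$ and $r_{c\pm}=\infty$ if $h_\pm\le0$. We assume throughout that these two intervals overlap. We write $\cS(R)=\pi R^2/G$, and $\cS_{b\pm}$, $\cS_{c\pm}$ for its values at the horizons.

Let $\tau$ be the proper time of the wall, $\beta_\pm=f_\pm\,dt_\pm/d\tau$ and $\kappa=4\pi G\sigma$. The junction conditions \cite{Israel} are
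\begin{equation}
\beta_\pm^2=f_\pm+\Big(\frac{dR}{d\tau}\Big)^2,\qquad \beta_--\beta_+=\kappa R .
\label{junction}
\end{equation}
They imply $f_--f_+=\kappa R(\beta_++\beta_-)$, and hence
\begin{equation}
\beta_\pm=\gamma_\pm R+\frac m{R^2},\qquad
\gamma_\pm=\frac{h_+-h_-}{2\kappa}\mp\frac\kappa2,\qquad
m=\frac{M_+-M_-}{4\pi\sigma}.
\end{equation}
The radial equation is $(dR/d\tau)^2=-y^2$, where
\begin{equation}
y^2\equiv f_\pm-\beta_\pm^2=-\frac{R^2}{\rho^2}+1-\frac{2(GM_\pm+\gamma_\pm m)}{R}-\frac{m^2}{R^4},
\qquad \frac1{\rho^2}=h_\pm+\gamma_\pm^2 .
\label{y}
\end{equation}
Both choices of sign give the same $y^2$ and $\rho$. We take $\rho^{-2}>0$, so that large bubbles are classically allowed. By Descartes' rule of signs, $y^2$ has at most two positive zeros. The barrier $y^2>0$ is therefore empty or a single interval $\Rin<R<\Rout$.

In the barrier we take $y>0$ and define angles $\theta_\pm\in(0,\pi)$ by $\beta_\pm+iy=\sqrt{f_\pm}\,e^{i\theta_\pm}$. Their difference satisfies
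\begin{equation}
\sqrt{f_+f_-}\;e^{i(\theta_+-\theta_-)}=\frac w2+i\kappa Ry,\qquad
w\equiv f_++f_--\kappa^2R^2=2(\beta_+\beta_-+y^2).
\label{angle}
\end{equation}
The Euclidean times along the wall obey $dt_{E\pm}=\beta_\pm dR/(f_\pm y)$. With a prime denoting $d/dR$, we also have
\begin{equation}
d\theta_\pm=\tfrac12f_\pm'\,dt_{E\pm}-\beta_\pm'\,\frac{dR}y .
\label{dtheta}
\end{equation}

Without black holes the barrier is $0<R<\rho$, and the Euclidean exponent is \cite{CDL,Parke,LeeWeinberg}
\begin{equation}
B_{\rm CDL}=\frac{2\pi^2\sigma\rho^3}{(1+\gamma_+\rho)(1+\gamma_-\rho)} .
\label{CDL}
\end{equation}
With black holes the Euclidean wall oscillates between $\Rin$ and $\Rout$. For orbits with $\beta_\pm>0$, Refs.~\cite{GMW,BGM} obtain
\begin{equation}
B_{\rm E}=\cS_{b+}-\cS_{b-}+B_{\rm wall},\qquad
B_{\rm wall}=\frac1{2G}\oint\big[(R-3GM_+)dt_{E+}-(R-3GM_-)dt_{E-}\big].
\label{GMW}
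\end{equation}
Using Eq.~\eqref{dtheta}, $\kappa R\,dR/y=f_-dt_{E-}-f_+dt_{E+}$ and $R^2f_\pm'/2-Rf_\pm=3GM_\pm-R$, we can rewrite the wall term as
\begin{equation}
B_{\rm wall}=-\frac1G\int_{\Rin}^{\Rout}R^2\,d(\theta_+-\theta_-).
\label{Bwall}
\end{equation}
The remnant mass is a free parameter. Numerical scans in Refs.~\cite{GMW,BGM} found that $B_{\rm E}$ is smallest either for a static wall or for $M_-=0$.

\section{Self-gravitating bubbles in the Lorentzian path integral}
\label{sec:L}

In this section, we compute the decay exponent without a Wick rotation. Solving the bulk constraints of spherically symmetric gravity leaves a finite-dimensional action for the wall \cite{KrausWilczek,Hajicek,BBN}. The masses are conjugate to the Killing times, and the area variable $s=R^2/2G$ is conjugate to a relative rapidity $\chi$. In terms of the advanced times $v_\pm=t_\pm+\int dR/f_\pm$, the action is
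\begin{equation}
S=\int d\lambda\,\big(\chi\dot s-M_+\dot v_++M_-\dot v_--N\mathcal C\big),\qquad
\mathcal C=f_+e^{\chi}+f_-e^{-\chi}-w .
\label{action}
\end{equation}
This is the constraint $2\sqrt{f_+f_-}\cosh\chi-w$ of Ref.~\cite{BBN}, after the shift of $\chi$ that accompanies $t_\pm\to v_\pm$.

To check the action, we vary it with respect to $\chi$ and $M_\pm$:
\begin{equation}
\dot s=N(f_+e^\chi-f_-e^{-\chi}),\qquad
\dot v_+=\frac{2GN}{R}(e^\chi-1),\qquad
\dot v_-=\frac{2GN}{R}(1-e^{-\chi}).
\label{eom}
\end{equation}
For a solution of Eq.~\eqref{junction}, put $X_\pm=\beta_\pm-dR/d\tau$, so that $dv_\pm/d\tau=1/X_\pm$ and $X_--X_+=\kappa R$. Then $e^\chi=X_-/X_+$ and $d\tau=2G\kappa N\,d\lambda$ solve Eq.~\eqref{eom} and $\mathcal C=0$. As with the Polyakov action of Ref.~\cite{HKOY}, only the square of the tension appears, so paths may also run backward in time. The integrals over $v_\pm$ make the masses constant, and we work at fixed $M_\pm$.

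The variable $e^\chi=dv_+/dv_-$ is regular on the future black-hole horizons. An expanding bubble must also cross the future cosmological horizons, so we shift $\chi$ once more. We factorize
\begin{equation}
f_\pm=b_\pm c_\pm,\qquad b_\pm=1-\frac{r_{b\pm}}R,\qquad c_\pm=1-h_\pm(R^2+Rr_{b\pm}+r_{b\pm}^2),
\end{equation}
and redefine $e^\chi=(c_+/c_-)\,dv_+/dv_-$. In terms of the retarded times $\bar v_\pm$ this equals $(b_-/b_+)\,d\bar v_-/d\bar v_+$, so it is regular on both kinds of future horizon. The constraint becomes
\begin{equation}
\mathcal C=g_+e^\chi+g_-e^{-\chi}-w,\qquad g_+=b_+c_-,\qquad g_-=b_-c_+ .
\end{equation}
Note that $g_+$ is positive exactly on $(r_{b+},r_{c-})$, and $g_-$ exactly on $(r_{b-},r_{c+})$. In the overlap of the static regions, the shift changes the action by a real boundary term. Outside the overlap it selects the future extension of the geometry, which is our physical input at the horizons.

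The operator $e^{\pm\hat\chi}$ translates $s$ by an imaginary amount, which makes $\mathcal C$ difficult to quantize. We avoid this by rescaling the lapse with a positive function, which changes neither the constraint surface nor the sign of $N$. With $T=\tanh(\chi/2)$, we use the Hamiltonian
\begin{equation}
H=\frac{\nu(R)\,\mathcal C}{\cosh^2(\chi/2)}
=\nu\big[g_+(1+T)^2+g_-(1-T)^2-w(1-T^2)\big]\equiv\sum_{k=0}^2a_k(R)\,T^k .
\label{H}
\end{equation}
Here $\nu$ is any positive continuous function of $R$ for which the $a_k$ are bounded, for example $(1+g_+^2+g_-^2+w^2)^{-1/2}$. Thus $H$ is bounded on the whole phase space. Feynman's prescription is imposed in the form
\begin{equation}
H_\eta=H-i\eta\,(1+T^2),\qquad \eta>0 .
\end{equation}

We integrate the lapse over the positive real axis \cite{Teitelboim,FLT,HKOY} and keep all paths in the physical range $s>0$. Let $s_i=R_i^2/2G$. The initial state $\varphi_0(s)$ is a packet of Planckian width, equal to $1$ on $(s_0,s_0+1)$ and zero elsewhere. The amplitude and the probability of finding the wall beyond $R_1$ are
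\begin{align}
\Psi(s)&=\int_0^\infty dN\int_{s(1)=s}\mathcal Ds\,\mathcal D\chi\,
\exp\Big[i\int_0^1d\lambda\,(\chi\dot s-NH_\eta)\Big]\varphi_0(s(0)),\label{PI}\\
P(R_1)&=\int_{s_1}^\infty|\Psi(s)|^2\,ds .
\end{align}
At the end we send $R_0\to0$, as in Ref.~\cite{HKOY}. With a seed, the paths then start behind the horizon, as they do in the Hartle--Hawking derivation of black-hole emission \cite{HH}.

We define Eq.~\eqref{PI} by dividing the interval into $n$ steps, each with the kernel
\begin{equation}
\int\frac{d\chi}{2\pi}\,e^{i\chi(s-s')}\exp\Big\{-\frac{iN}{2n}\big[H_\eta(s,\chi)+H_\eta(s',\chi)\big]\Big\}.
\end{equation}
Since $a_k$ and $\hat T=\tanh(-i\partial_s/2)$ are bounded, the exponential series converges in operator norm. One step equals $1-iN\hat H_\eta/n+O(n^{-2})$, where
\begin{equation}
\hat H_\eta=\frac12\sum_k\big(a_k\hat T^k+\hat T^ka_k\big)-i\eta\,(1+\hat T^2)
\end{equation}
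is restricted to $L^2(0,\infty)$. The product of the steps therefore converges in norm to $e^{-iN\hat H_\eta}$. Moreover $\mathrm{Im}\langle u,\hat H_\eta u\rangle\le-\eta\|u\|^2$, so this operator has norm at most $e^{-\eta N}$. The lapse integral converges absolutely on the real axis and gives
\begin{equation}
\Psi=-i\hat H_\eta^{-1}\varphi_0,\qquad \|\hat H_\eta^{-1}\|\le1/\eta .
\label{resolvent}
\end{equation}

The exponent of $\Psi$ is controlled by the zeros of $H_\eta$. As a quadratic polynomial in $T$, it has a nonzero leading coefficient and no real root. Scaling the $a_k$ to zero moves the roots to $\pm i$, so exactly one root lies in the upper half plane. The map $\chi\mapsto T$ takes the strip $0<\mathrm{Im}\,\chi<\pi$ one-to-one onto that half plane. Hence $H_\eta$ has exactly one zero in the strip, and its imaginary part $\theta_\eta(R)\in(0,\pi)$ is continuous in $R$.

The semiclassical limit is $G\to0$ with the classical data $GM_\pm$, $h_\pm$ and $\kappa$ fixed, so backreaction is kept to all orders. In Appendix~\ref{app:A} we prove that, for every $\eta>0$ and $0<R_0<R_1$,
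\begin{equation}
\lim_{G\to0}\,G\log P(R_1)=-2\int_{R_0}^{R_1}\theta_\eta(R)\,R\,dR .
\label{main}
\end{equation}
The same limit holds if the final radius is restricted to any fixed interval $(R_1,R_1+\Delta)$.

It remains to remove the regulator. Except at finitely many $R$, the roots of $H$ are finite, simple and different from $T=\pm1$. A real root is displaced by $i\eta(1+T^2)/\partial_TH$, so the one with $\partial_TH>0$ moves into the upper half plane. It gives $\theta_\eta\to0$ if $|T|<1$, and $\theta_\eta\to\pi$ if $|T|>1$. There are three cases.
\begin{itemize}
\item If $g_+g_-<0$, the values $H|_{T=\pm1}=4\nu g_\pm$ show that exactly one root lies in $(-1,1)$. At that root $\partial_TH$ has the sign of $g_+$.
\item If $g_\pm<0$, then $f_\pm<0$ and $w<-2\sqrt{f_+f_-}$. Both solutions for $e^\chi$ are positive, so both roots lie in $(-1,1)$.
\item If $g_\pm>0$, the constraint is $\cosh\chi=w/(2\sqrt{f_+f_-})$ up to a real shift of $\chi$.
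\end{itemize}
Thus $\theta_\eta$ tends almost everywhere to
\begin{equation}
\theta(R)=\begin{cases}
0, & g_-<0,\\
\pi, & g_+<0<g_-,\\[2pt]
\arccos\dfrac{f_++f_--\kappa^2R^2}{2\sqrt{f_+f_-}}, & g_\pm>0,
\end{cases}
\label{theta}
\end{equation}
where the arccosine is set to $0$ for arguments above $1$ and to $\pi$ for arguments below $-1$. We take $\eta\to0$ and $R_0\to0$ in Eq.~\eqref{main} by dominated convergence, and obtain
\begin{equation}
P(R_1)\sim e^{-B(R_1)},\qquad
B(R_1)=\frac2G\int_0^{R_1}\theta\,R\,dR=\frac1\pi\int_0^{R_1}\theta\,d\cS .
\label{B}
\end{equation}
The decay exponent is $B\equiv B(\infty)$. It does not depend on $\nu$.

In the barrier, Eq.~\eqref{angle} gives $\theta=\theta_+-\theta_-$. The first of Eqs.~\eqref{eom} then reads $\dot s=2iN\sqrt{f_+f_-}\sin\theta$, so outward motion requires a negative imaginary lapse. The path integral has therefore selected the standard Wick rotation of the proper time of the wall, for either sign of $\beta_\pm$.

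\subsection{Nucleation of a bubble of any radius without a seed ($M_\pm=0$)}

First, we consider a bubble with no black hole on either side. Here $y^2=1-R^2/\rho^2$, and Eq.~\eqref{dtheta} becomes $\theta_\pm'=-\gamma_\pm/(f_\pm y)$. Integrating by parts, we find for $R_1\le\rho$
\begin{equation}
B(R_1)=F_+-F_-,\qquad
F_\pm=\frac1{Gh_\pm}\Big[\frac\pi2-f_\pm(R_1)\,\theta_\pm(R_1)-\gamma_\pm\rho\arcsin\frac{R_1}\rho\Big],
\label{small}
\end{equation}
where $h_\pm=0$ is understood as a limit. This is the exponent of a subcritical bubble with full backreaction.

For larger bubbles, assume that $h_+>0$ or $\gamma_+>0$. If $\gamma_+>0$, then $\theta=0$ for $R>\rho$, and the exponent stays at its critical value. If $\gamma_+<0<\gamma_-$, then $\theta=\pi$ on $(\rho,r_{c+})$. If both $\gamma_\pm$ are negative, then $\theta=\pi$ on $(r_{c-},r_{c+})$. In these two cases the exponent reaches its final value only at the horizon of the parent, in agreement with the picture of Ref.~\cite{CFHH}.

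Whenever $\gamma_\pm<0$ we have $\theta_\pm(\rho)=\pi$, so $F_\pm(\rho)$ contains the term $\cS(\rho)-\cS_{c\pm}$. The intervals just listed cancel exactly these terms. In every case, therefore,
\begin{equation}
B=\frac{\pi}{2G}\Big[\frac{1-\gamma_+\rho}{h_+}-\frac{1-\gamma_-\rho}{h_-}\Big]=B_{\rm CDL},
\end{equation}
where the last step uses $h_\pm\rho^2=1-\gamma_\pm^2\rho^2$. This covers light walls, heavy walls and up-tunneling from de Sitter space. No background action has been subtracted.

Backreaction is removed by taking $\kappa\to0$ at fixed $h_+$ and $\rho_0=3\sigma/(V_+-V_-)>0$. Then $\gamma_\pm\to1/\rho_0$, and Eq.~\eqref{angle} gives $\theta\simeq\kappa Ry/f_+$. Hence
\begin{equation}
B(R_1)\simeq8\pi\sigma\int_0^{\min(R_1,\rho)}\frac{R^2\sqrt{1-R^2/\rho^2}}{1-h_+R^2}\,dR ,
\end{equation}
which reproduces the three exponents of Ref.~\cite{HKOY} for smaller, critical and larger bubbles.

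\subsection{Nucleation of a bubble around a black hole}

Next, we allow $M_\pm\neq0$, again with $h_+>0$ or $\gamma_+>0$. Separating the intervals between corresponding horizons in Eq.~\eqref{B} gives
\begin{equation}
B=[\cS_{b+}-\cS_{b-}]_++\frac2G\int_{\rm overlap}\theta\,R\,dR+[\cS_{c+}-\cS_{c-}]_+ ,
\label{three}
\end{equation}
where $[x]_+=\max(x,0)$ and the last term is absent if $r_{c-}=\infty$. The first term is the cost of crossing the region $r_{b-}<R<r_{b+}$, where the wall cannot move outward classically. It has the same origin as the Kraus--Wilczek and Parikh--Wilczek factor in Hawking emission \cite{KrausWilczek,ParikhWilczek}.

Since $\theta$ vanishes outside $(r_{b-},r_{c+})$, we have $0\le B\le\cS_{c+}-\cS_{b-}$. The middle term of Eq.~\eqref{three} is symmetric under exchange of the two sides. Transitions between two Schwarzschild--de Sitter geometries therefore obey detailed balance with the total entropy,
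\begin{equation}
B_{+\to-}-B_{-\to+}=(\cS_{b+}+\cS_{c+})-(\cS_{b-}+\cS_{c-}).
\end{equation}
This extends the relation of Ref.~\cite{LeeWeinberg} for empty de Sitter space. See Ref.~\cite{Cespedes} for a discussion of detailed balance with black holes in the WKB approach.

To compare with the Euclidean result, suppose that there is a barrier and that neither turning point lies on a horizon. Let $n_{b\pm}=1$ if $\beta_\pm(\Rin)>0$, let $n_{c\pm}=1$ if $\beta_\pm(\Rout)<0$, and let these numbers vanish otherwise. In the parts of the overlap outside the barrier, $\beta_\pm^2\ge f_\pm>0$, so $\beta_\pm$ cannot change sign. There $w$ has the sign of $\beta_+\beta_-$, and $f_--f_+=\kappa R(\beta_++\beta_-)$ fixes the order of the horizons when the two signs agree. With $\Theta$ the step function, Eq.~\eqref{theta} becomes
\begin{equation}
\frac\theta\pi=\begin{cases}
n_{b-}\Theta(R-r_{b-})-n_{b+}\Theta(R-r_{b+}), & R<\Rin,\\
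n_{c+}\Theta(r_{c+}-R)-n_{c-}\Theta(r_{c-}-R), & R>\Rout .
\end{cases}
\label{steps}
\end{equation}
Integrating Eq.~\eqref{B} by parts and using Eq.~\eqref{Bwall}, we obtain
\begin{equation}
B=B_{\rm wall}+n_{b+}\cS_{b+}-n_{b-}\cS_{b-}+n_{c+}\cS_{c+}-n_{c-}\cS_{c-}.
\label{general}
\end{equation}
For $\beta_\pm>0$ this is the Euclidean exponent \eqref{GMW}. The entropy terms attributed there to conical singularities arise here from the jumps of $\theta$. For the other orientations, which Refs.~\cite{GMW,BGM} exclude, Eq.~\eqref{general} determines which horizons contribute.

\subsection{Nucleation in the dominant channel}
\label{sec:dominant}

Finally, we fix the seed and minimize $B$ over the remnant mass. We consider a decay to a lower vacuum, $h_+>h_-$, so that $\gamma_->0$. As before, $\rho^{-2}>0$, and $h_+>0$ or $\gamma_+>0$.

A barrier exists if and only if $|m+\gamma_+R^3|<R^2\sqrt{f_+}$ somewhere in the static region of the parent. This is the condition $M_*<M_-<M^*$, where
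\begin{equation}
\begin{aligned}
M_*&=M_+-4\pi\sigma\max_R\big(R^2\sqrt{f_+}-\gamma_+R^3\big),\\
M^*&=M_++4\pi\sigma\sup_R\big(R^2\sqrt{f_+}+\gamma_+R^3\big).
\end{aligned}
\end{equation}
At $M_-=M_*$ the turning points merge and the wall is static. For a Minkowski or anti-de Sitter parent, $M^*=\infty$. The static regions overlap for all $0\le M_-<M^*$, and $B$ is continuous in this range by dominated convergence.

For $0\le M_-\le M_*$ we have $\beta_+\ge\sqrt{f_+}$ throughout the static region of the parent. Hence $f_->f_+$ and $\theta=0$ there, and $B=\cS_{b+}-\cS_{b-}$. This decreases strictly with $M_-$.

For $\max(M_*,0)<M_-<M^*$ we differentiate Eq.~\eqref{B}. We omit the values of $M_-$ at which a turning point lies on a horizon. There are finitely many, since such a point satisfies $f_+=0$ or $f_+=\kappa^2R^2$, and $M_-$ is then fixed by $\beta_+=0$ or $\beta_-=0$. In the barrier, Eq.~\eqref{angle} gives $\partial\theta/\partial f_-=-\beta_-/(2f_-y)$. The turning points give no boundary terms because $\theta$ is continuous there, while the moving horizons in Eq.~\eqref{steps} contribute through the first law. Thus
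\begin{equation}
\frac{dB}{dM_-}=\Delta t-n_{b-}\frac{2\pi}{k_b}+n_{c-}\frac{2\pi}{k_c},\qquad
\Delta t=2\int_{\Rin}^{\Rout}\frac{\beta_-\,dR}{f_-\,y},
\label{dB}
\end{equation}
where $k_b$ and $k_c$ are the surface gravities $|f_-'|/2$ at the horizons of the remnant.

The right-hand side involves only the geometry inside the bubble, even with full backreaction. In Appendix~\ref{app:B} we prove that it is always positive:
\begin{equation}
\Delta t>n_{b-}\frac{2\pi}{k_b}-n_{c-}\frac{2\pi}{k_c}.
\label{period}
\end{equation}
For the orbits of Refs.~\cite{GMW,BGM}, this says that the Euclidean period of the wall exceeds the inverse Hawking temperature of the remnant. Its small-oscillation limit is related to the absence of time-dependent negative modes of the static bounce, shown for a fixed background in Ref.~\cite{Briaud}.

It follows that, among all channels with $0\le M_-<M^*$, the exponent has a unique minimum at
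\begin{equation}
M_-=\max(M_*,0).
\label{dominant}
\end{equation}
If $M_*\ge0$, the static bubble dominates and $B=\cS_{b+}-\cS_{b-}$. If $M_*<0$, the dominant bubble leaves no remnant. This proves the rule found numerically in Refs.~\cite{GMW,BGM}, and for a Minkowski or anti-de Sitter parent it covers every remnant mass. For $M_+=0$ we have $M_*<0<M^*$, so the Coleman--De Luccia bubble dominates over every channel in this range that creates a black hole.

\section{Conclusions and Discussions}
\label{sec:C}

We have extended the Lorentzian computation of Ref.~\cite{HKOY} to a wall with full gravitational backreaction, with or without black holes. Written in terms of $\tanh(\chi/2)$, the constraint gives a bounded Hamiltonian, and both the sum over paths and the regulated lapse integral converge. Their exponent, Eq.~\eqref{B}, follows from upper and lower bounds. We did not need to select a saddle or to assume anything about a prefactor.

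The values \eqref{CDL} and \eqref{GMW} were known from Euclidean arguments, and the first also from WKB. Here they are consequences of one well-defined real-time integral, which also gives the exponent for every final radius and every orientation of the wall. The inequality \eqref{period} then determines the dominant remnant mass with no expansion in the backreaction.

These results concern the reduced theory of one spherical thin wall. The rescaling in Eq.~\eqref{H} is part of our definition of its quantum theory. The poles that this rescaling introduces lie at $|\mathrm{Im}\,\chi|\ge\pi$, beyond the zero that sets the exponent. We take the semiclassical limit before removing the regulator, so resonances from repeated reflections are not resolved. The prefactor of the rate would require the non-spherical modes of the wall and of the metric. For thick walls around an evaporating black hole, the quantum state of the other modes also affects the exponent \cite{ShkerinSibiryakov,Gazizov}.

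Two classes of process remain open. The creation of a universe behind the horizon of the seed \cite{FGG,FMP} lies outside the phase space used here. In addition, a de Sitter parent has channels with $M_->M^*$, where the wall has no turning point. Equation~\eqref{B} holds for them as long as the static regions overlap, and it can become small when $r_{b-}$ approaches $r_{c+}$. We have not established that the amplitude measures a decay rate in that range, and Eq.~\eqref{dominant} makes no claim about it.

\appendix

\section{Weighted estimates for the lapse integral}
\label{app:A}

In this appendix, we prove Eq.~\eqref{main}. The upper bound uses exponential weights in the manner of Combes, Thomas and Agmon \cite{CT,Agmon}; see Ref.~\cite{KLR} for such estimates with nonlocal kernels. The lower bound uses a weight that grows slightly faster than the solution decays, as in a Carleman estimate. We fix $\eta>0$, and $\|\cdot\|$ is the $L^2$ norm in $s$.

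With $x=s-s'$, the kernels of $\hat T$ and $\hat T^2$ are
\begin{equation}
\mathrm{p.v.}\,\frac{i}{\sinh\pi x}\qquad\text{and}\qquad \delta(x)-\frac{2x}{\sinh\pi x}.
\end{equation}
Let $\zeta(R)$ vanish outside an interval $[R_0,R_2]$. On that interval, let it be continuous and satisfy $0\le\zeta\le\pi-2\delta$ and $\zeta\neq\theta_\eta$, for some $\delta>0$. We define
\begin{equation}
\phi(s)=\int_0^s\zeta\,ds,\qquad \hat H^\phi=e^\phi\hat H_\eta e^{-\phi}.
\end{equation}
For each $G$, the weight $\phi$ is bounded. Since $|\phi(s)-\phi(s')|\le(\pi-2\delta)|x|$, the kernel of $e^\phi\hat T^ke^{-\phi}-\hat T^k$ is at most $Ce^{-\delta|x|}$. The conjugated operators are thus bounded uniformly in $G$. Off the diagonal, the kernel of $\hat H^\phi$ obeys
\begin{equation}
|\hat H^\phi(s,s')|\le C\,|x|^{-1}e^{-\delta|x|}.
\label{kernel}
\end{equation}

We first show that there are constants $D$ and $C$ such that, for all small $G$ and all $u\in L^2(0,\infty)$,
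\begin{equation}
\|u\|\le C\big(\|\hat H^\phi u\|+\|u\|_Z\big).
\label{estimate}
\end{equation}
Here $Z$ is the set of $s$ within a distance $3D$ of a discontinuity of $\zeta$, and $\|\cdot\|_Z$ is the norm on $Z$.

The function $H_\eta(R,\chi+i\zeta(R))$ has no zero for real $\chi$ and $R\in[R_0,R_2]$, because $\zeta\ne\theta_\eta$. Its limits at $\chi\to\pm\infty$ have imaginary part $-2\eta$. By compactness, its modulus is bounded below by some $c_0>0$. We take $c_0\le\eta$, so that the same bound holds where $\zeta=0$.

Let $v$ be supported in the cell $|s-nD|\le D$, and suppose that the enlarged cell $I_n=\{|s-nD|\le2D\}$ contains no discontinuity of $\zeta$. By Eq.~\eqref{kernel}, the part of $\hat H^\phi v$ outside $I_n$ has norm at most $Ce^{-\delta D}\|v\|$. The same is true for the two comparison operators used below.

If $\zeta=0$ on $I_n$, then $\hat H^\phi v=\hat H_\eta v$ on $I_n$, and $\|\hat H_\eta v\|\ge\eta\|v\|$. This case includes the cells near $s=0$.

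Otherwise $I_n$ meets $[s_0,s_2]$, and $R$ varies by $O(GD)$ across it. Let $R_{(n)}$ be the radius at its center. At fixed $D$, the functions $a_k$ and $\zeta$ then differ from their central values by $o(1)$ as $G\to0$, uniformly in $n$. We compare $\hat H^\phi$ with the translation-invariant operator $H_\eta(R_{(n)},\hat\chi+i\zeta(R_{(n)}))$. On $I_n$, freezing the $a_k$ costs $o(1)\|v\|$, because the conjugated $\hat T^k$ are bounded. Freezing $\zeta$ changes the kernel by $o(1)e^{-\delta|x|}$, which has the same cost. By the Fourier transform, the frozen operator is bounded below by $c_0$.

In both cases we find
\begin{equation}
\|\hat H^\phi v\|\ge\big(c_0-Ce^{-\delta D}-o(1)\big)\|v\|\ge\tfrac12c_0\|v\|
\label{cell}
\end{equation}
for large $D$ and then small $G$.

To combine the cells, take a smooth function $j$ supported in $[-1,1]$ such that $j_n(s)=j(s/D-n)$ satisfy $\sum_nj_n^2=1$. Then $\sum_n|j_n(s)-j_n(s')|^2\le Cx^2/D^2$. Equation~\eqref{kernel} and Young's inequality give
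\begin{equation}
\Big(\sum_n\big\|[\hat H^\phi,j_n]u\big\|^2\Big)^{1/2}\le\frac CD\|u\|,
\end{equation}
with $C$ independent of $D$. We apply Eq.~\eqref{cell} to $v=j_nu$ and sum the squares. The cells that were excluded lie in $Z$, so
\begin{equation}
\|u\|\le\frac2{c_0}\Big(\|\hat H^\phi u\|+\frac CD\|u\|\Big)+\|u\|_Z .
\end{equation}
Choosing $D$ large proves Eq.~\eqref{estimate}. We will use it for $u=e^\phi\Psi$, for which Eq.~\eqref{resolvent} gives $\|\hat H^\phi u\|=\|e^\phi\varphi_0\|\le e^\pi$.

For the upper bound, we take $R_2=R_1$ and choose $\zeta$ continuous everywhere, with $\zeta<\theta_\eta$. Then $Z$ is empty and $\|e^\phi\Psi\|\le C$, so $P(R_1)\le C^2e^{-2\phi(s_1)}$. Since $G\phi(s_1)=\int\zeta R\,dR$ can be made arbitrarily close to $\int_{R_0}^{R_1}\theta_\eta R\,dR$, we obtain
\begin{equation}
\limsup_{G\to0}G\log P(R_1)\le-2\int_{R_0}^{R_1}\theta_\eta R\,dR .
\label{upper}
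\end{equation}

For the lower bound, we take $R_2>R_1$ and $\zeta=\theta_\eta+\epsilon$ on $[R_0,R_2]$. Here $\epsilon>0$ is small enough that $\zeta<\pi$. Now $Z$ consists of two intervals, around $s_0$ and $s_2$. On the first, $e^\phi\le e^{3\pi D}$ and $\|\Psi\|\le1/\eta$. Equation~\eqref{estimate} therefore gives
\begin{equation}
\|e^\phi\Psi\|\le C'\big(1+e^{\phi(s_2)}\|\Psi\|_{|s-s_2|\le3D}\big),
\label{carleman}
\end{equation}
with $C'$ independent of $G$.

The left-hand side diverges as $G\to0$. To see this, we use the coordinate $x=s-s_0$. The half line exhausts $\mathbb R$, and the $a_k$ converge boundedly and pointwise to $a_k(R_0)$. Hence $\hat H_\eta$ converges strongly to $H_\eta(R_0,\hat\chi)$. The inverses are uniformly bounded, so $\Psi$ converges in $L^2$ to the function $\Psi_\infty$ with Fourier transform
\begin{equation}
\int dx\,e^{-i\chi x}\,\Psi_\infty(x)=-\frac{1-e^{-i\chi}}{\chi\,H_\eta(R_0,\chi)} .
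\end{equation}
The numerator has only real zeros, so this function has a pole at $\mathrm{Im}\,\chi=\theta_\eta(R_0)<\zeta(R_0)$. If $e^{\zeta(R_0)x}\Psi_\infty$ belonged to $L^2(0,\infty)$, the Fourier transform would be analytic in $0<\mathrm{Im}\,\chi<\zeta(R_0)$, which is a contradiction. On every bounded interval of $x>0$, $\phi$ tends uniformly to $\zeta(R_0)x$. It follows that $\|e^\phi\Psi\|\to\infty$.

For small $G$, Eq.~\eqref{carleman} thus forces $e^{\phi(s_2)}\|\Psi\|_{|s-s_2|\le3D}\ge1$. Since $s_2-3D>s_1$, we have $P(R_1)\ge e^{-2\phi(s_2)}$, and
\begin{equation}
\liminf_{G\to0}G\log P(R_1)\ge-2\int_{R_0}^{R_2}(\theta_\eta+\epsilon)R\,dR .
\end{equation}
Letting $\epsilon\to0$ and $R_2\to R_1$, and combining with Eq.~\eqref{upper}, proves Eq.~\eqref{main}. The lower bound uses $\Psi$ only near $R_2$, so it also holds for a final interval $(R_1,R_1+\Delta)$.

\section{A bound on the Euclidean period of the wall}
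\label{app:B}

In this appendix, we prove Eq.~\eqref{period} by a comparison argument of Sturm type. We drop the subscript of the remnant and write $M$ for $GM_-$. Thus $f=1-2M/R-hR^2$ and $\beta=\gamma R+m/R^2$, with $M>0$, $\gamma>0$ and $h+\gamma^2>0$.

Let $u=\beta/\sqrt f$, and let a dot now denote the derivative with respect to the tortoise coordinate, $dr_*=dR/f$. Direct differentiation gives
\begin{equation}
\Delta t=2\int\frac{u\,dr_*}{\sqrt{1-u^2}},\qquad
\ddot u=f^{3/2}\beta''+Ku,\qquad K=\tfrac14f'^2-\tfrac12ff'' .
\label{uddot}
\end{equation}
Since $K'=-6Mf/R^4$, the function $K$ decreases strictly across the static region. It equals $k_b^2$ at the black-hole horizon, and $k_c^2$ at the cosmological horizon if there is one.

At the turning points $u=\pm1$. For $0<a<1$, Descartes' rule applied to $R^4(f-\beta^2/a^2)$ shows that $u^2=a^2$ has at most two solutions, counted with multiplicity. If $m\ge0$, then $\beta>0$. If $m<0$, then $\beta$ is increasing and strictly concave. So either $u$ increases monotonically from $-1$ to $1$, or it keeps one sign and $|u|$ has a single minimum $u_0>0$.

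In the second situation, the minimum divides the barrier into an inner and an outer part. If $\ddot u/u\le\omega^2$ on one part, integration from the minimum gives $\dot u^2\le\omega^2(u^2-u_0^2)$. That part then contributes to $|\Delta t|$ at least
\begin{equation}
\frac2\omega\int_{u_0}^1\frac{u\,du}{\sqrt{(u^2-u_0^2)(1-u^2)}}=\frac\pi\omega .
\label{compare}
\end{equation}
If instead $\ddot u/u\ge\omega^2$, it contributes at most $\pi/\omega$. We now treat the possible signs in turn.

\paragraph{The sign of $\beta$ changes.}
Here $m<0$ and $n_b=n_c=0$. Let $K_0$ be the value of $K$ at the zero of $\beta$. Then
\begin{equation}
\ddot u-K_0u=f^{3/2}\beta''+(K-K_0)u<0 .
\end{equation}
Hence $\dot u^2-K_0u^2$ decreases as $u$ increases. Regarding $\dot u$ as a function of $u$, we get $0<\dot u(u)<\dot u(-u)$ for $0<u<1$. Pairing $u$ with $-u$ in Eq.~\eqref{uddot} gives $\Delta t>0$.

\paragraph{$\beta<0$ throughout.}
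Here $m<0$, $n_b=0$ and $n_c=1$. The zero of $\beta$ lies beyond $\Rout$, where $f\le\beta^2$, so a cosmological horizon exists. We have $\ddot u/u>K>k_c^2$, and Eq.~\eqref{compare} gives $|\Delta t|<2\pi/k_c$.

\paragraph{$\beta>0$ throughout and $m\le0$.}
Here $n_b=1$ and $n_c=0$. We have $\ddot u/u\le K<k_b^2$, so $\Delta t>2\pi/k_b$.

\paragraph{$m>0$.}
Again $n_b=1$ and $n_c=0$, but now $\ddot u/u$ can exceed $k_b^2$ on the inner part. We find separate bounds $\omega_{\rm in}^2$ and $\omega_{\rm out}^2$ for it on the two parts, and show that
\begin{equation}
\frac{k_b}{\omega_{\rm in}}+\frac{k_b}{\omega_{\rm out}}>2 .
\label{goal}
\end{equation}
By Eq.~\eqref{compare}, this implies $\Delta t>2\pi/k_b$.

We use units in which $r_b=1$, so that $M=(1-h)/2$, $k_b=(1-3h)/2$ and $h<1/3$. Let $\mu=M/R$ and $q=m/(m+\gamma R^3)\in(0,1)$. Then $R\beta'/\beta=1-3q$, $R^2\beta''/\beta=6q$, $Rf'/2=3\mu-1+f$ and $R^2f''/2=f-1$. These give
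\begin{equation}
R\,\frac{\dot u}u=1-3\mu-3qf,\qquad
R^2\,\frac{\ddot u}u=(1-3\mu)^2+(6\mu-1)f+6qf^2 .
\label{ratios}
\end{equation}

On the outer part $\dot u\ge0$, so $3qf\le1-3\mu$ and $\mu\le1/3$. Therefore
\begin{equation}
\frac{\ddot u}u\le\frac{(1-3\mu)^2+f}{R^2}=\frac{\mu^2(2-8\mu+9\mu^2)}{M^2}-h\le\frac1{27M^2}-h\equiv\omega_{\rm out}^2 ,
\end{equation}
because the polynomial in $\mu$ has derivative $4\mu(1-3\mu)^2\ge0$. Substituting for $M$ gives
\begin{equation}
\frac{k_b}{\omega_{\rm out}}=\frac{3\sqrt3\,(1-h)}{2\sqrt{4-3h}} .
\label{out}
\end{equation}
This decreases with $h$. It equals $3\sqrt3/4$ at $h=0$ and $1$ at $h=1/3$.

For the inner part, suppose first that $h=-\varepsilon\le0$. From $\beta=\gamma R/(1-q)$ and $\beta^2\le f$ we get $(1-q)^2f\ge\gamma^2R^2>\varepsilon R^2=f-1+2\mu$. Hence $qf<1-2\mu$, and in particular $\mu<1/2$. Equation~\eqref{ratios} then gives
\begin{equation}
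\frac{\ddot u}u\le\frac{p(\mu)}{M^2}+\varepsilon(5-6\mu),\qquad p(\mu)=\mu^2(6-22\mu+21\mu^2).
\end{equation}
The right-hand side is at most $2k_b^2$ if
\begin{equation}
8p(\mu)\le(1+\varepsilon)^2\big(1-4\varepsilon+12\mu\varepsilon+9\varepsilon^2\big).
\label{ads}
\end{equation}
Since $dp/d\mu=6\mu(2-7\mu)(1-2\mu)$, we have $8p\le8p(2/7)=320/343$ on $(0,1/2)$. For $\mu\ge1/6$, the right-hand side of Eq.~\eqref{ads} is at least $1+6\varepsilon^2+16\varepsilon^3+9\varepsilon^4\ge1$.

For $\mu\le1/6$ we have $8p\le35/54$, and the right-hand side is at least $(1+\varepsilon)^2(1-4\varepsilon+9\varepsilon^2)$. This is at least $1-2\varepsilon\ge2/3$ when $\varepsilon\le1/6$, and at least $(7/6)^2(5/9)>2/3$ when $\varepsilon\ge1/6$. So Eq.~\eqref{ads} holds, and we may take $\omega_{\rm in}=\sqrt2\,k_b$. Equation~\eqref{goal} follows from $1/\sqrt2+3\sqrt3/4>2$.

Now suppose that $0<h<1/3$. Since $q<1$, we have $\ddot u/u\le\Omega^2\equiv K+6f^2/R^2$, and $\Omega^2=k_b^2$ at $R=1$. In the static region, with $\xi=1-1/R$,
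\begin{equation}
\frac{d\Omega^2}{dR}=\frac{6f}{R^3}\big(7\mu-2-2hR^2\big)\le\frac{21(1-h)f}{R^3}\,(d-\xi),\qquad d\equiv\frac{3-11h}{7(1-h)} .
\end{equation}
If $h\ge3/11$, then $d\le0$ and we may take $\omega_{\rm in}=k_b$. Equation~\eqref{goal} then follows from Eq.~\eqref{out}.

If $h<3/11$, then $0<d<3/7$. We use $f\le(1-3h)\xi$ and $dR/R^3=(1-\xi)\,d\xi$, and integrate over $0<\xi<d$. This gives
\begin{equation}
\frac{\Omega^2}{k_b^2}\le1+\frac{3-11h}{1-3h}\,d^2(2-d)\le1+6d^2-3d^3\le\Big(1-\frac{2d}3\Big)^{-2}.
\end{equation}
The last step holds because the final expression is at least $1+\frac43d+\frac43d^2+d^3$, which exceeds $1+6d^2-3d^3$ by $\frac23d(1-2d)(2-3d)>0$. So we may take $k_b/\omega_{\rm in}=1-2d/3$.

It remains to show that Eq.~\eqref{out} exceeds $1+2d/3=(27-43h)/[21(1-h)]$. We use $\sqrt{4-3h}\le2(1-3h/8)$ and $63\sqrt3>109$. It is then enough that
\begin{equation}
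\frac{109}4(1-h)^2-(27-43h)\Big(1-\frac{3h}8\Big)=\frac{2-11h+89h^2}8>0 ,
\end{equation}
which holds for all $h$ because the discriminant is negative. This proves Eq.~\eqref{goal} and completes the proof of Eq.~\eqref{period}.

\end{document}
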